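# Sharp sparsity thresholds for chi-square and normal inference in multi-task regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a linear model with $n$ observations, $p\ge n$ covariates and $T\le n$ tasks, in which the coefficient matrix has $s$ nonzero rows and the design covariance is unknown. With one task, root-$n$ confidence intervals require $s\log p\lesssim\sqrt n$. The known multi-task conditions become more restrictive as $T$ grows. We show that additional tasks in fact lift this barrier, and we determine by how much.

Asymptotically exact root-$n$ intervals for all but a vanishing fraction of the entries of a row exist if and only if
$$s\log p=o(\sqrt{nT}).$$
Under isotropic noise they can be computed in polynomial time, with no sparsity assumption on the precision matrix. Confidence regions for the row with exact coverage and the resolution of the classical $\chi^2_T$ ellipsoid exist if and only if
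$$s\log p=o\big(\min\{\sqrt n\,T^{1/4},\,n^{2/3}\}\big).$$
The converses assume $s\le p^{1/2-c}$. We also find the thresholds for a sparse precision matrix and the minimax rates of estimation and testing. Matching algorithms and low-degree lower bounds indicate that, in polynomial time, chi-square inference remains confined to $s\lesssim\sqrt n$ up to logarithms.

## 1. Introduction

### 1.1 Model

We observe $X\in\mathbb R^{n\times p}$ and
$$Y=XB+E\in\mathbb R^{n\times T}.$$
Each column of $Y$ is a task, and $B$ has at most $s$ nonzero rows. For a given unit vector $a\in\mathbb R^p$, the target is
$$\theta=B^\top a\in\mathbb R^T.$$
For $a=e_j$ this is the $j$-th row of $B$. Throughout, $\ell=\log p$.

### 1.2 The square-root barrier

When $T=1$ and the design covariance $\Sigma$ is unknown, the de-biased Lasso is asymptotically normal if $s\ell=o(\sqrt n)$ [13, 22, 25]. This is much stronger than the condition $s\ell=o(n)$ that gives consistency, but Cai and Guo [7] proved that the barrier is real.

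Bellec and Romon [3] developed normal and $\chi^2_T$ inference for a growing number of tasks, with the aim of exploiting the shared support. For unknown $\Sigma$ and $s_\Omega=\|\Sigma^{-1}e_j\|_0$, they require
$$\min(s,s_\Omega)\sqrt{\{T+\log(p/s)\}\,\ell}=o(\sqrt n).\tag{1.1}$$
This condition deteriorates with $T$. It leaves open whether several tasks can make inference possible where one task cannot.

### 1.3 Confidence intervals for the entries of $\theta$

Estimates $\hat\theta_t$ with standard errors $\hat v_t>0$ achieve goal **(N)** over a parameter set if, for some constant $K$ and uniformly over that set,
$$\frac1T\sum_{t=1}^T\Big[\sup_x\Big|\mathbb P\Big(\frac{\hat\theta_t-\theta_t}{\hat v_t}\le x\Big)-\Phi(x)\Big|+\mathbb P\Big(\hat v_t>\frac K{\sqrt n}\Big)\Big]\to0 .$$
Here $\Phi$ is the standard normal distribution function. The usual intervals then have root-$n$ length and exact asymptotic coverage on all but $o(T)$ tasks. Beyond the single-task barrier, exceptional tasks are unavoidable (Theorem 3.3).

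### 1.4 Chi-square confidence regions for $\theta$

Fix $\alpha\in(0,1)$. A region $\mathcal E\subset\mathbb R^T$ achieves goal **(C)** if $\mathbb P(\theta\in\mathcal E)\to1-\alpha$ uniformly and, for every $\epsilon>0$,
$$\limsup_n\ \sup\ \mathbb P(\theta'\in\mathcal E)<1-\alpha .$$
The supremum is over the parameter set and over all $\theta'$ with $\|\theta'-\theta\|\ge\epsilon T^{1/4}n^{-1/2}$. This is the behaviour of the classical $\chi^2_T$ ellipsoid when the support of $B$ is known.

### 1.5 Asymptotics and assumptions

The integers $p,s,T$ depend on $n\to\infty$, and $M\ge2$ is fixed.

**Assumption 1.1.**

1. $X$ and $E$ are independent, with i.i.d. rows $\mathcal N(0,\Sigma)$ and $\mathcal N(0,\Gamma)$ respectively.
2. The eigenvalues of $\Sigma$ and $\Gamma$ lie in $[1/M,M]$, and $B$ has at most $s$ nonzero rows.
3. $s\ge2$, $T\le n\le p$ and $s\ell=o(n)$.

This assumption is in force throughout. Let $\Theta$ be the set of all such $(B,\Sigma,\Gamma)$. Let $\Theta_0$ be the subset where $\Gamma=\sigma^2I_T$ for an unknown $\sigma$, which is the noise model of [3]. Procedures may use the bounds $s$ and $M$. Lower bounds concern $a=e_j$ and, as in [7], assume
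$$s^2\le p^{1-g}\quad\text{for a constant }g>0.\tag{1.2}$$

### 1.6 Related literature

Shared sparsity is known to help estimation [18] and support recovery [15, 20]. For inference, the closest works are [3] and the de-sparsified multi-task Lasso of [8]. Chi-square inference is studied for grouped variables in [19], and for several graphical models with separate samples in [21]. For $T=1$, the barrier can be passed when $\Sigma$ is known or has a sufficiently sparse inverse [4, 5, 14]. Xie and Huang [24] study computational barriers for testing general linear functionals with one task. To our knowledge, no earlier result passes the barrier by a power of $T$.

Several of our ingredients are borrowed. The score vector is that of [6, 13, 25], and selection on a subsample is as in [23]. The exchange algorithm is modelled on subspace pursuit and its relatives [9, 12]. The reweighting is the matrix multiplicative weights method [1], used for a related spectral purpose in robust statistics [11]. Appendix F adapts a construction from [5]. The lower bounds build on the mixture method of [7] and on low-degree calculations for sparse principal components [10, 16].

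### 1.7 Contributions

The table gives the thresholds for $s\ell$ when $T\ge\ell$ and $\Sigma^{-1}$ is unrestricted. For comparison, when $s\le s_\Omega$, condition (1.1) reads $s\ell=o(\sqrt{n\ell/T})$.

| Goal | Necessary and sufficient | Attained in polynomial time |
|---|---|---|
| (N) over $\Theta_0$ | $\sqrt{nT}$ | $\sqrt{nT}$ |
| (N) over $\Theta$ | $\sqrt{nT}$ | $\sqrt n\,(T\ell)^{1/4}+T$ |
| (C) over $\Theta_0$ | $\min\{\sqrt n\,T^{1/4},n^{2/3}\}$ | $\sqrt n\,\ell^{1/4}$ |

For example, take $T=\sqrt n$ and ignore logarithms. Condition (1.1) allows $s$ up to $n^{1/4}$ and single-task methods allow $n^{1/2}$, while our intervals allow $n^{3/4}$. When $T\asymp n$, they need nothing beyond $s\ell=o(n)$.

Theorem 4.3 gives the necessary and sufficient replacement for (1.1) for every $s_\Omega\ge2$. The two gaps in the table are matched by lower bounds for low-degree polynomials. Those bounds are evidence of computational hardness, not a proof against all algorithms.

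### 1.8 Organization

Section 2 introduces the matrix that governs the bias, and selection rules that make it small. Sections 3 and 4 treat goals (N) and (C). Section 5 concerns computational limits. The supplement gives the intuition and all proofs.

### 1.9 Notation

The columns of $X$ are $x_1,\dots,x_p$. For $S\subset[p]$, $X_S$ keeps the columns in $S$ and $B_S$ keeps the rows in $S$. We write $P_S$ for the orthogonal projection onto the span of $X_S$, and $P_S^\perp=I-P_S$. The set $S^*$ has size $s$ and contains the support of $B$. The Euclidean, Frobenius and operator norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{op}$.

Constants $c,C>0$ depend only on $M$ and $g$, and may change between lines. "With high probability" means with probability tending to one, uniformly over the parameters.

## 2. The omission matrix of a selection rule

Reserve $n_1\le n/2$ observations for selection, where $s\ell=o(n_1)$. In this section $(X,Y,E)$ denotes this subsample.

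**Definition.** The *omission matrix* of sets $S_1,\dots,S_N\subset[p]$ is
$$\Psi=\frac1N\sum_{i=1}^NB_{S_i^c}^\top B_{S_i^c}\in\mathbb R^{T\times T}.$$

Frobenius risk bounds control the trace of $\Psi$. The bias of our estimate depends only on its largest eigenvalue.

Let $\kappa=4M^2$ and $m=\lceil32\kappa^5\rceil s$; constants are not optimized. Let $q_{S,k}$ be the unit vector along $P^\perp_{S\setminus\{k\}}x_k$. Given a $T\times T$ weight matrix $0\preceq\Omega\preceq I$, the *score* of $k$ at $S$ is $\|\Omega^{1/2}Y^\top q_{S,k}\|^2$.

**The algorithm $\mathrm{Swap}(\Omega)$.** Start from $S=[m]$. Repeat the following steps $\lceil8\kappa^2\log(\|Y\|_F^2+n^2)\rceil$ times, then return $S$.

1. Add the $s$ indices outside $S$ with the largest scores.
2. Recompute the scores at the enlarged set, and delete its $s$ indices with the smallest scores.

Put $S_0=\mathrm{Swap}(I)$. We consider two rules.

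**Reweighted rule.** Let $\bar\nu=s\ell+\sqrt{nT}$, $\eta=1/(T\bar\nu)$ and $N=\lceil T\log(eT)\rceil$. For $i=1,\dots,N$, set
$$\Omega_i\propto\exp\Big(\eta\sum_{1\le i'<i}Y^\top P^\perp_{S_{i'}}Y\Big),\qquad \operatorname{tr}\Omega_i=1,\qquad S_i=S_0\cup\mathrm{Swap}(\Omega_i).$$
This rule runs in polynomial time.

**Exhaustive rule.** Let $N=1$, and let $S_1$ minimize $\max_{|J|\le s}\|(P_{S\cup J}-P_S)Y\|_{op}$ over $|S|=s$.

With $\delta=\lambda_{\max}(\Gamma)-\lambda_{\min}(\Gamma)$, define
$$\nu_{\rm rw}=s\ell+\min\big\{s\sqrt{T\ell},\ \sqrt{nT}+n\delta\big\},\qquad \nu_{\rm ex}=s\ell+\sqrt{Ts\ell}.$$
We write $\nu$ for the value belonging to the rule in use.

**Theorem 2.1.** *With high probability,*
$$\|B_{S_0^c}\|_F^2\le\frac{C(s\ell+s\sqrt{T\ell})}{n_1},\qquad \|\Psi\|_{op}\le\frac{C\nu}{n_1}.$$

Theorem 2.1 is proved in Appendix B. It needs neither incoherence of the design nor a lower bound on the nonzero coefficients.

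## 3. Asymptotic normality and confidence intervals

### 3.1 The de-biased estimate

Now let $(X,Y,E)$ denote the other $n_2=n-n_1$ observations. For a sufficiently large constant $C_0$, define the score vector
$$z=\arg\min\big\{\|z\|:\ \|X^\top z-a\|_\infty\le C_0\sqrt{\ell/n},\ \ z^\top Xa=1\big\}.$$
Let $\hat B$ be the average of the least-squares fits of $Y$ on the supports $S_1,\dots,S_N$, and set
$$\hat\theta=\hat B^\top a+(Y-X\hat B)^\top z .$$
With $r=a-X^\top z$, this equals $Y^\top w$ for
$$w=z+\frac1N\sum_{i=1}^NX_{S_i}(X_{S_i}^\top X_{S_i})^{-1}r_{S_i}.\tag{3.1}$$
If a step is undefined or $w=0$, take $w=e_1$ and $\hat\theta=Y^\top w$.

**Theorem 3.1.** *We have*
$$\hat\theta-\theta=\|w\|\,(\xi+b),\qquad \xi\sim\mathcal N(0,\Gamma)\ \text{ independent of }(w,b).\tag{3.2}$$
*With high probability,*
$$\|b\|^2\le\frac{Cs\ell\,\nu}{n_1},\qquad c\le n_2\|w\|^2\le(1+o(1))\,a^\top\Sigma^{-1}a .$$

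Theorem 3.1 is proved in Appendix C. The bound on $b$ uses the design only through its sparse eigenvalues and the existence of a score with $\|z\|\asymp n^{-1/2}$.

### 3.2 The sparsity threshold

Estimate the noise levels by
$$\hat\sigma_t^2=\frac{\|P_{S_0}^\perp Ye_t\|^2}{n_2-m},\qquad \hat\sigma^2=\frac1T\sum_t\hat\sigma_t^2,$$
and put $\hat v_t=\hat\sigma_t\|w\|$.

**Theorem 3.2.** *Suppose that*
$$s\ell=o(\sqrt{nT}).\tag{3.3}$$
*Then, for a suitable $n_1=o(n)$ and every direction $a$:*

1. *The reweighted rule achieves (N) over $\Theta_0$, and the exhaustive rule achieves (N) over $\Theta$.*
2. *The reweighted rule achieves (N) over $\Theta$ if also $s\ell=o(\sqrt n(T\ell)^{1/4}+T)$.*

*Conversely, let $a=e_j$ and assume (1.2). If any procedure achieves (N), even with $\Gamma=I$ known, then (3.3) holds.*

Since $n_1=o(n)$, splitting costs nothing to first order. The variance is asymptotically at most $\Gamma_{tt}\,a^\top\Sigma^{-1}a/n$, the value obtained in [3] with known $\Sigma$.

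The procedure is equivariant under permutations of the tasks. So if the noise is isotropic and the columns of $B$ are drawn exchangeably, independently of $(X,E)$, the interval for every given task has exact asymptotic marginal coverage under (3.3).

### 3.3 Minimax rates

**Theorem 3.3.** *Take $n_1=\lfloor n/2\rfloor$. Over $\Theta_0$ for the reweighted rule, and over $\Theta$ for the exhaustive rule,*
$$\|\hat\theta-\theta\|=O_{\mathbb P}\Big(\sqrt{\frac Tn}+\frac{s\ell}n\Big).$$
*For $a=e_j$ and under (1.2), every estimator $\tilde\theta$ satisfies, for large $n$,*
$$\sup_{\Theta_0}\mathbb P\Big(\|\tilde\theta-\theta\|\ge c\sqrt{\frac Tn}+c\,\frac{s\ell}n\Big)\ge\frac13,\qquad 
\sup_{\Theta_0}\mathbb P\Big(|\tilde\theta_1-\theta_1|\ge c\,\frac{s\ell}n\Big)\ge\frac13 .$$

Thus the price $s\ell/n$ of not knowing $\Sigma$ is paid once for the whole row, rather than once per task. In the worst case it falls entirely on one task, which is why (N) averages over tasks. Theorems 3.2 and 3.3 are proved in Appendices D and E.

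## 4. Confidence ellipsoids for rows of $B$

Let $q_{T,\alpha}$ be the $(1-\alpha)$-quantile of $\chi^2_T$, and define
$$\mathcal E=\big\{\theta':\ \|\hat\theta-\theta'\|^2\le\hat\sigma^2\|w\|^2q_{T,\alpha}\big\}.$$

### 4.1 Unrestricted precision matrix

**Theorem 4.1.** *For a suitable $n_1=o(n)$, the region $\mathcal E$ achieves (C) over $\Theta_0$ with the exhaustive rule if*
$$s\ell=o\big(\min\{\sqrt n\,T^{1/4},\,n^{2/3}\}\big),\tag{4.1}$$
*and with the reweighted rule if $s\ell=o(\sqrt n\min(T,\ell)^{1/4})$.*

*Conversely, let $a=e_j$ and assume (1.2). If any region achieves (C), even with $\Gamma=I$ known, then (4.1) holds.*

The independence in (3.2) matters here. It makes the pivot a noncentral chi-square variable, so that $\|b\|^2=o(\sqrt T)$ suffices. A triangle inequality would require $\|b\|=o(1)$.

### 4.2 Hypothesis testing

**Theorem 4.2.** *Let $a=e_j$ and assume (1.2). The minimax separation rate over $\Theta_0$ for testing $\theta=0$ against $\|\theta\|\ge\rho$ is*
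$$\rho_*=\frac{T^{1/4}}{\sqrt n}+\frac{s\ell}n+\frac{T^{1/4}(s\ell)^{3/4}}n .$$
*That is, the limiting minimax sum of the two error probabilities is arbitrarily small if $\rho/\rho_*$ is a large enough constant, and arbitrarily close to one if it is a small enough constant.*

The last term comes from an omitted signal whose direction in $\mathbb R^T$ is unknown. It causes the saturation at $n^{2/3}$ in (4.1). Theorems 4.1 and 4.2 are proved in Appendices D and E.

### 4.3 Sparse precision matrix

**Theorem 4.3.** *Let $a=e_j$ and restrict the parameter sets by $\|\Sigma^{-1}e_j\|_0\le s_\Omega$. Put $k=\min(s,s_\Omega)$, and assume $k\ge2$ and $k^2\le p^{1-g}$.*

1. *Goal (N) is achievable, over $\Theta$ or over $\Theta_0$, if and only if $k\ell=o(\sqrt{nT})$.*
2. *Assume as in [3] that $sT=o(n)$ and $\min(T^2,\ell^8)=o(n)$. Then (C) is achievable over $\Theta_0$ if and only if $k\ell=o(\sqrt n\,T^{1/4})$.*

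Theorem 4.3 is proved in Appendix F. Its construction uses exhaustive search, and we do not determine the polynomial-time thresholds when $s_\Omega\ll s$.

## 5. Limits of efficient computation

Let $\mathbb P_0$ be the law of the data when $B=0$, $\Sigma=I$ and $\Gamma=I$. For a prior $\pi$, let $\mathbb P_\pi$ be the mixture law.

**Theorem 5.1.** *Let $a=e_j$, assume (1.2), and let $\epsilon_n\downarrow0$. Put $\nu_0=\sqrt{nT}$ for the parameter set $\Theta_0$, and $\nu_0=n$ for $\Theta$. On each set there is a prior $\pi$ under which all $|\theta_t|$ equal one deterministic number and*
$$\|\theta\|^2\ge c\,\epsilon_n\frac{s\ell}{n^2}\min\{s\sqrt{T\ell},\ \nu_0\},$$
*such that, uniformly over polynomials $f(X,Y)$ of degree at most $\ell/\epsilon_n^2$,*
$$|\mathbb E_\pi f-\mathbb E_0f|\le o(1)\sqrt{\operatorname{Var}_0f}.$$

Theorem 5.1 is proved in Appendix E. It matches the second term of $\nu_{\rm rw}$ up to a factor that may vanish arbitrarily slowly. Choosing $\epsilon_n$ to decay slowly gives two consequences.

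- If $s\ell\gg\sqrt n\,\ell^{1/4}$, the prior on $\Theta_0$ has $\|\theta\|\gg T^{1/4}/\sqrt n$. A region achieving (C) would distinguish it from $\mathbb P_0$ with nonvanishing advantage.
- If $s\ell\gg\sqrt n(T\ell)^{1/4}+T$, the prior on $\Theta$ has $|\theta_t|\gg n^{-1/2}$ for every $t$. Intervals achieving (N) would distinguish it from $\mathbb P_0$.

The low-degree heuristic [16] predicts that no polynomial-time test can do either. Under that heuristic, the last column of the table in Section 1.7 is sharp, including its logarithms.

# SUPPLEMENT

## A. Intuition

The remainder of a de-biased estimate is $(\hat B-B)^\top r$. It is usually bounded by $\|r\|_\infty$ times the sum of the row norms of $\hat B-B$. That bound is tight only if the rows of the error align along one direction $u\in\mathbb R^T$. But then $Yu$ is a single regression with a strong unexplained signal, which a better selection rule can remove.

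The difficulty is to find $u$. Under isotropic noise, $u$ appears in the residual covariance as soon as the omitted variance exceeds $\sqrt{T/n}$, and the reweighted rule concentrates its weight on such directions. Below that level, or when an unknown $\Gamma$ masks it, finding $u$ resembles sparse principal component analysis. This is the source of the computational gaps.

## B. Proof of Theorem 2.1

### B.1 The design

Since $s\ell=o(n_1)$, the standard restricted isometry bound (for example [3, Proposition D.3]) gives, with high probability,
$$\frac{n_1}{2M}\|v\|^2\le\|Xv\|^2\le2Mn_1\|v\|^2\qquad\text{whenever }\|v\|_0\le3m.\tag{B.1}$$
We condition on such an $X$.

For disjoint $S,J$ with $|S\cup J|\le3m$, the matrix $X_J^\top P_S^\perp X_J$ is the inverse of a principal block of $(X_{S\cup J}^\top X_{S\cup J})^{-1}$. Its eigenvalues therefore obey the bounds in (B.1). Taking $J=S^*\setminus S$ gives, for $|S|\le2m$,
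$$\frac{n_1}{2M}B_{S^c}^\top B_{S^c}\preceq B^\top X^\top P_S^\perp XB\preceq2Mn_1B_{S^c}^\top B_{S^c}.\tag{B.2}$$

Next let $J$ be either disjoint from $S$ or contained in $S$, with $|S\cup J|\le3m$. Let $Q=Q_{S,J}$ have columns $q_{S,k}$, $k\in J$. These columns span the range of $P_{S\cup J}-P_{S\setminus J}$. The Gram matrix $Q^\top Q$ is the correlation matrix of $X_J^\top P_S^\perp X_J$ in the first case, and of the $J\times J$ block of $(X_S^\top X_S)^{-1}$ in the second. Its eigenvalues lie in $[1/\kappa,\kappa]$, so
$$\kappa^{-1}(P_{S\cup J}-P_{S\setminus J})\preceq QQ^\top\preceq\kappa\,(P_{S\cup J}-P_{S\setminus J}).\tag{B.3}$$

Call $(S,J)$ *admissible* if $|J|=s$ and either $|S|=m$ and $J\cap S=\emptyset$, or $|S|=m+s$ and $J\subset S$.

### B.2 The noise

Let $V$ be the orthogonal projection of $\mathbb R^T$ onto the row space of $B$. Its rank is at most $s$.

**Lemma B.1.** *With high probability, the following hold.*

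1. *For all $|J|\le3m$, $\ \|P_J(EE^\top-\operatorname{tr}(\Gamma)I)P_J\|_{op}\le C\nu_{\rm ex}$. In particular, $\|P_JE\|_{op}^2\le C(T+s\ell)$.*
2. *For all $|J|\le3m$, $\ \|P_JEV\|_{op}^2\le Cs\ell$ and $\|P_JE\|_F^2\le Cs(T+\ell)$.*
3. *For all admissible pairs,*
$$\big|\|Q^\top E\|_F^2-s\operatorname{tr}\Gamma\big|\le C(s\ell+s\sqrt{T\ell}),\qquad|\langle Q^\top XB,Q^\top E\rangle|\le C\sqrt{s\ell}\,\|Q^\top XB\|_F .$$
4. *$\|E^\top E-n_1\Gamma\|_{op}\le C\sqrt{n(T+\ell)}$. In particular, $\|E\|_F^2\le Cn^2$.*

*Proof.* Let $\zeta$ be a centered Gaussian vector whose covariance has rank at most $d$ and operator norm at most $\lambda$. By [17, Lemma 1],
$$\mathbb P\big(\big|\|\zeta\|^2-\mathbb E\|\zeta\|^2\big|>2\lambda(\sqrt{dx}+x)\big)\le2e^{-x}.\tag{B.4}$$
We also use that the norm of a quadratic form on a $d$-dimensional space is at most twice its largest absolute value on a $1/4$-net of the sphere. Such a net can be chosen with at most $9^d$ points.

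For parts 1 and 2, take these nets in the ranges of all the $P_J$. They have $e^{O(s\ell)}$ points $q$ in total. Apply (B.4) with $x=Cs\ell$ to $E^\top q$ (with $d=T$), to $VE^\top q$ (with $d=s$), and to $P_JE$ (with $d=3mT$).

For part 3, there are $e^{O(s\ell)}$ admissible pairs. The covariance of $Q^\top E$ has dimension $sT$, trace $s\operatorname{tr}\Gamma$ and norm at most $\kappa M$. Use (B.4) for the first bound and the Gaussian tail bound for the second.

For part 4, apply (B.4) to $Eu$ over a net of the sphere of $\mathbb R^T$, with $x=C(T+\ell)$. ∎

### B.3 The exchange algorithm

Fix $\Omega$ and put
$$F=XB\Omega^{1/2},\qquad L(S)=\|P_S^\perp F\|_F^2,\qquad h(S,J)=\|Q_{S,J}^\top F\|_F^2 .$$

**Lemma B.2.** *Suppose that $\|E\|_F^2\le Cn^2$. Suppose also that, for some $h_0\in\mathbb R$ and $\varepsilon\ge1$, all admissible pairs satisfy*
$$\tfrac12h(S,J)-\varepsilon\le\|Q_{S,J}^\top Y\Omega^{1/2}\|_F^2-h_0\le2h(S,J)+\varepsilon.\tag{B.5}$$
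*Then $L(\mathrm{Swap}(\Omega))\le C\varepsilon$.*

*Proof.* The squared norm in (B.5) is the sum of the scores over $J$. Consider one iteration $S\to S'\to S''$.

*Addition.* Choose an admissible $J^*\supset S^*\setminus S$ disjoint from $S$. Then $(P_{S\cup J^*}-P_S)F=P_S^\perp F$, so (B.3) gives $h(S,J^*)\ge L(S)/\kappa$. The added set $J$ has total score at least that of $J^*$. By (B.5), $h(S,J)\ge L(S)/(4\kappa)-\varepsilon$. Using (B.3) again,
$$L(S')\le L(S)-h(S,J)/\kappa\le\Big(1-\frac1{4\kappa^2}\Big)L(S)+\varepsilon .$$

*Deletion.* The set $S'\setminus S^*$ has at least $m$ elements. By (B.3) and (B.2),
$$h(S',S'\setminus S^*)\le\kappa L(S'\cap S^*)\le\kappa^2L(S'),$$
because $S'$ and $S'\cap S^*$ omit the same nonzero rows. Since $h$ is additive in its second argument, some admissible $J^*\subset S'$ has $h(S',J^*)\le\kappa^2(s/m)L(S')$. By (B.5), the deleted set $J$ satisfies $h(S',J)\le4h(S',J^*)+4\varepsilon$. Hence
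$$L(S'')\le L(S')+\kappa h(S',J)\le\Big(1+\frac1{8\kappa^2}\Big)L(S')+4\kappa\varepsilon .$$

Together these give $L(S'')\le(1-1/(8\kappa^2))L(S)+6\kappa\varepsilon$. The initial loss is at most $\|XB\|_F^2\le C(\|Y\|_F^2+n^2)$. After the prescribed number of iterations, the loss is at most $C+48\kappa^3\varepsilon$. ∎

Work from now on in the event of Lemma B.1. For $\Omega=I$, part 3 gives (B.5) with $h_0=s\operatorname{tr}\Gamma$ and $\varepsilon=C(s\ell+s\sqrt{T\ell})$. Thus
$$\|P_{S_0}^\perp XB\|_F^2\le C(s\ell+s\sqrt{T\ell}),\tag{B.6}$$
and (B.2) gives the first claim of the theorem.

If $\operatorname{tr}\Omega=1$, then $\|Q^\top E\Omega^{1/2}\|_F^2\le\kappa\|P_{S\cup J}E\|_{op}^2$. So (B.5) holds with $h_0=0$ and $\varepsilon=C(T+s\ell)$, simultaneously for all such $\Omega$. In particular it holds for the data-dependent weights $\Omega_i$. Writing $A_i=P_{S_i}^\perp XB$, we obtain
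$$\langle\Omega_i,A_i^\top A_i\rangle\le C(T+s\ell)\le C\bar\nu .\tag{B.7}$$

### B.4 The reweighted rule

Since $S_i\supset S_0$, (B.6) already gives $\|\Psi\|_{op}\le C(s\ell+s\sqrt{T\ell})/n_1$. This suffices if $T\le\ell$ or if $n\delta\ge s\sqrt{T\ell}$. Assume neither holds. Put $\nu'=\bar\nu+n\delta$, so that $\nu'\le2\sqrt T\,\bar\nu$. Define
$$Z_i=Y^\top P_{S_i}^\perp Y-n_1\lambda_{\min}(\Gamma)I .$$
Expanding,
$$Z_i=A_i^\top A_i+A_i^\top E+E^\top A_i-E^\top P_{S_i}E+\big(E^\top E-n_1\lambda_{\min}(\Gamma)I\big).$$
We have $A_i=P_{S_i\cup S^*}A_i$ and $|S_i\cup S^*|\le3m$. Parts 1 and 4 of Lemma B.1 therefore yield
$$\tfrac12A_i^\top A_i-C\nu'I\preceq Z_i\preceq2A_i^\top A_i+C\nu'I.\tag{B.8}$$
By (B.7), $\langle\Omega_i,Z_i\rangle\le C\nu'$. By (B.6), $\|Z_i\|_{op}\le C\sqrt T\,\bar\nu$. In particular $\eta\|Z_i\|_{op}\le C$, and so
$$e^{\eta Z_i}\preceq I+\eta Z_i+C\eta^2T\bar\nu^2I=I+\eta Z_i+C\eta\bar\nu I .$$

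Let $\phi_i=\log\operatorname{tr}\exp(\eta\sum_{i'\le i}Z_{i'})$, with $\phi_0=\log T$. Multiples of the identity in the exponent do not affect $\Omega_i$. The Golden–Thompson inequality $\operatorname{tr}e^{A+A'}\le\operatorname{tr}(e^Ae^{A'})$ for symmetric matrices thus gives
$$\phi_i-\phi_{i-1}\le\log\operatorname{tr}(\Omega_ie^{\eta Z_i})\le C\eta\nu' .$$
Summing over $i$,
$$\lambda_{\max}\Big(\frac1N\sum_iZ_i\Big)\le\frac{\phi_N}{\eta N}\le\frac{\log T}{\eta N}+C\nu'\le C\nu' .$$
The lower bounds in (B.8) and (B.2) now give $\|\Psi\|_{op}\le C\nu'/n_1$.

### B.5 The exhaustive rule

At $S=S^*$, the squared criterion is at most $\operatorname{tr}\Gamma+C\nu_{\rm ex}$ by Lemma B.1. The same bound therefore holds at $S_1$.

Let $A=P_{S_1}^\perp XB$, and assume $A\ne0$. Its top left singular vector $q$ lies in the range of $P_{S_1\cup S^*}-P_{S_1}$. Also $(XB)^\top q=A^\top q$, and this vector lies in the range of $V$. Hence
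$$\operatorname{tr}\Gamma+C\nu_{\rm ex}\ge\|Y^\top q\|^2\ge\|A\|_{op}^2-C\sqrt{s\ell}\,\|A\|_{op}+\operatorname{tr}\Gamma-C\nu_{\rm ex}.$$
Thus $\|A\|_{op}^2\le C\nu_{\rm ex}$, and (B.2) completes the proof. ∎

## C. Proof of Theorem 3.1

Here $X$ is the second design. With high probability it satisfies (B.1) and (B.2) with $n_2$ in place of $n_1$.

Let $z_0=X\Sigma^{-1}a$. Bernstein's inequality for products of Gaussian variables and a union bound give, with high probability, $\|Xa\|^2\le2Mn$ and
$$\Big\|\frac{X^\top z_0}{n_2}-a\Big\|_\infty+\Big|\frac{z_0^\top Xa}{n_2}-1\Big|+\Big|\frac{\|z_0\|^2}{n_2}-a^\top\Sigma^{-1}a\Big|\le C\sqrt{\ell/n}.$$
So $z_0/(z_0^\top Xa)$ is feasible, and $n_2\|z\|^2\le(1+o(1))a^\top\Sigma^{-1}a$. The constraint $z^\top Xa=1$ gives $\|z\|^2\ge1/(2Mn)$. By (3.1) and (B.1),
$$\|w-z\|\le C\sqrt{s/n}\,\|r\|_\infty\le C\sqrt{s\ell}/n=o(n^{-1/2}).$$
This proves the bounds on $\|w\|$.

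Put $\xi=E^\top w/\|w\|$ and $b=(B^\top X^\top w-\theta)/\|w\|$. The pair $(w,b)$ is a function of the first sample and the second design. It is therefore independent of the second noise matrix, and (3.2) follows.

Let $\bar B_i$ be the least-squares fit of the noiseless response $XB$ on $S_i$. Then
$$\|w\|\,b=\frac1N\sum_i(\bar B_i-B)^\top r .$$
For a unit vector $u\in\mathbb R^T$, the vector $(\bar B_i-B)u$ is $3m$-sparse, and $X(\bar B_i-B)u=-P_{S_i}^\perp XBu$. By (B.1) and (B.2),
$$\|(\bar B_i-B)u\|_1\le\sqrt{3m\kappa}\,\|B_{S_i^c}u\| .$$
Hölder's and Jensen's inequalities give
$$\|w\|\,|u^\top b|\le C\sqrt{s\ell/n}\,(u^\top\Psi u)^{1/2}.$$
Therefore $\|b\|^2\le Cs\ell\|\Psi\|_{op}$, and Theorem 2.1 applies. ∎

## D. Proofs of the upper bounds

Uniformity is obtained by arguing along arbitrary sequences of parameters.

**Lemma D.1.** *Assume (3.2), with $\|w\|\le Cn^{-1/2}$ with high probability. If $\|b\|^2=o_{\mathbb P}(T)$, then (N) holds. If $\Gamma=\sigma^2I$ and $\|b\|^2=o_{\mathbb P}(\sqrt T)$, then $\mathcal E$ achieves (C).*

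*Proof.* Let $A=P_{S_0}^\perp XB$ on the inference sample. Theorem 2.1 and $s\ell=o(n_1)$ give $\|A\|_F^2=o_{\mathbb P}(n\sqrt T)$. Moreover $\sqrt{n_2-m}\,\hat\sigma_t$ is within $\|Ae_t\|$ of $\|P_{S_0}^\perp Ee_t\|$, whose square has law $\Gamma_{tt}\chi^2_{n_2-m}$. So for each $\epsilon>0$,
$$\frac1T\sum_t\mathbb P\big(|b_t|+|\hat\sigma_t-\Gamma_{tt}^{1/2}|>\epsilon\big)\to0 .$$
The $t$-th pivot is $(\xi_t+b_t)/\hat\sigma_t$, so (N) follows.

Now let $\Gamma=\sigma^2I$. Conditionally on $S_0$ and $X$, the variable $\|P_{S_0}^\perp Y\|_F^2/\sigma^2$ is chi-square with $(n_2-m)T$ degrees of freedom and noncentrality $\|A\|_F^2/\sigma^2$. Hence
$$\hat\sigma^2/\sigma^2=1+o_{\mathbb P}(T^{-1/2}).\tag{D.1}$$
Given $(w,b)$,
$$\frac{\|\hat\theta-\theta'\|^2}{\sigma^2\|w\|^2}\sim\chi_T^2(\lambda),\qquad\lambda=\frac1{\sigma^2}\Big\|b+\frac{\theta-\theta'}{\|w\|}\Big\|^2.\tag{D.2}$$
By (D.1), $\theta'\in\mathcal E$ exactly when this variable is at most $q_{T,\alpha}+o_{\mathbb P}(\sqrt T)$.

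For $\theta'=\theta$ we have $\lambda=o_{\mathbb P}(\sqrt T)$. For $\|\theta'-\theta\|\ge\epsilon T^{1/4}n^{-1/2}$ we have $\lambda\ge c\epsilon^2\sqrt T$ with high probability. Pass to a subsequence on which $T$ is constant or tends to infinity.

- If $T$ is constant, (C) follows because the distribution function of $\chi^2_T(\lambda)$ is continuous, and is strictly decreasing in $\lambda$ at positive arguments.
- If $T\to\infty$, it follows from monotonicity in $\lambda$ and the convergence $(\chi^2_T(\lambda)-T)/\sqrt T\Rightarrow\mathcal N(x,2)$ when $\lambda/\sqrt T\to x$. ∎

**Sufficiency in Theorems 3.2 and 4.1.** If $s\ell\nu/n$ is $o(T)$, or $o(\sqrt T)$, this remains true with $n_1$ in the denominator when $n_1/n\to0$ slowly enough. By Theorem 3.1 and Lemma D.1, it is enough to check these two conditions.

We have $\nu_{\rm ex}\le\bar\nu$ for large $n$, and $\nu_{\rm rw}\le\bar\nu$ on $\Theta_0$. The four claims follow from
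$$\frac{s\ell\bar\nu}{nT}=\frac{(s\ell)^2}{nT}+\frac{s\ell}{\sqrt{nT}},\qquad
\frac{s\ell\nu_{\rm rw}}{nT}\le\frac{(s\ell)^2}{nT}+C\min\Big\{\frac{(s\ell)^2}{n\sqrt{T\ell}},\frac{s\ell}T\Big\},$$
$$\frac{s\ell\nu_{\rm ex}}{n\sqrt T}=\frac{(s\ell)^2}{n\sqrt T}+\frac{(s\ell)^{3/2}}n,\qquad
\frac{s\ell\nu_{\rm rw}}{n\sqrt T}\le\frac{(s\ell)^2}{n\sqrt T}+\frac{(s\ell)^2}{n\sqrt\ell}.\tag{D.3}$$

**Upper bound in Theorem 3.3.** Use (3.2), $\|\xi\|^2=O_{\mathbb P}(T)$, and $s\ell\bar\nu/n\le T+2(s\ell)^2/n$.

**Upper bound in Theorem 4.2.** Use the exhaustive rule with $n_1=\lfloor n/2\rfloor$, and note that $n\rho_*^2\asymp\sqrt T+s\ell\nu_{\rm ex}/n$. Reject when
$$\|\hat\theta\|^2>\hat\sigma^2\|w\|^2(T+Kn\rho_*^2).$$
Apply (D.2) with $\theta'=0$. With high probability, $\lambda\le Cn\rho_*^2$ under the null. Under the alternative, $\lambda\ge cn\rho^2$ once $\rho/\rho_*$ is large. The law $\chi^2_T(\lambda)$ has mean $T+\lambda$ and variance $2T+4\lambda$. By (D.1) and Chebyshev's inequality, both errors are small if first $K$ and then $\rho/\rho_*$ are large. ∎

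## E. Proofs of the lower bounds

### E.1 A family of models

Take $j=1$ and $s'=s-1$. Let $u\in\mathbb R^T$ be a unit vector. Let $v\in\mathbb R^{p-1}$ have $s'$ entries equal to $1/\sqrt{s'}$ and all others zero. Choose $\lambda,\mu\to0$ and $\varrho\in\{0,\ \mu^2/(1-\mu^2)\}$. Generate each observation from independent variables
$$d\sim\mathcal N(0,1),\qquad y\sim\mathcal N(0,I_T+\varrho uu^\top),\qquad x'\sim\mathcal N(0,I_{p-1})$$
by setting
$$x=(\lambda d+\mu u^\top y)v+x' .$$
The covariates are $(d,x)$ and the response is $y$. Completing the square shows that $y$ given $(d,x)$ is Gaussian, with covariance $\Gamma$ and mean given by
$$\Gamma^{-1}=(I+\varrho uu^\top)^{-1}+\mu^2uu^\top,\qquad\mathbb E[y\mid d,x]=\mu\,(v^\top x-\lambda d)\,\Gamma u .$$
So $B$ has at most $s$ nonzero rows, and
$$\theta=-\lambda\mu\,\Gamma u .$$
If $\varrho=\mu^2/(1-\mu^2)$, then $\Gamma=I$. If $\varrho=0$, then $\Gamma u=u/(1+\mu^2)$.

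Both $\Sigma$ and $\Gamma$ tend to the identity in operator norm, so the model lies in $\Theta$ for large $n$. The matrix $\Sigma-I$ is supported on the span of $e_1$ and $(0,v)$, so $\|\Sigma^{-1}e_1\|_0\le s$.

We always draw the support of $v$ uniformly at random. Let $h$ be the size of the intersection of two independent supports. By a union bound and (1.2),
$$\mathbb P(h\ge i)\le\big(s'^2/(p-1)\big)^i\le p^{-gi}.\tag{E.1}$$
Below, $c_0\in(0,1)$ is a sufficiently small constant depending on $g$.

### E.2 A fixed direction

**Lemma E.1.** *For every unit vector $u$, there are priors $\pi_0,\pi_1$ with $\Gamma=I$ such that $\theta=0$ under $\pi_0$, $\theta=-c_0(s'\ell/n)u$ under $\pi_1$, and $\mathrm{TV}(\mathbb P_{\pi_0},\mathbb P_{\pi_1})\to0$.*

*Proof.* Take $\mu^2=c_0s'\ell/n$ and $\varrho=\mu^2/(1-\mu^2)$. Let $\lambda=0$ under $\pi_0$ and $\lambda=\mu$ under $\pi_1$. The pair $(x_1,Y)$ has the same law under both priors.

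Given this pair, the other columns of $X$ equal $\zeta v^\top$ plus a standard Gaussian matrix, where $\zeta=\lambda x_1+\mu Yu$. With high probability $\|\zeta\|^2\le3c_0s'\ell$. On that event, the chi-square divergence of the conditional mixture from the standard Gaussian law is
$$\mathbb E\,e^{\|\zeta\|^2h/s'}-1\le\sum_{i\ge1}p^{-(g-3c_0)i}\to0 .$$
Both mixtures are therefore within $o(1)$ of the same law in total variation. ∎

### E.3 A random direction

Now also draw $u$ uniformly from $\{\pm T^{-1/2}\}^T$, and call the resulting prior $\pi$. Let $\mathcal L=d\mathbb P_\pi/d\mathbb P_0$. Let $\mathcal L^{\le D}$ be its projection in $L^2(\mathbb P_0)$ onto polynomials of degree at most $D$, with $\mathcal L^{\le\infty}=\mathcal L$.

**Lemma E.2.** *Let $1\le D\le\infty$ and $\mu\to0$. If*
$$\lambda^2=c_0s'\ell/n,\qquad n\varrho^2=o(T),\qquad n^2\mu^4\min(s',D/\ell)\le c_0s'^2T\ell,$$
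*then $\mathbb E_0[(\mathcal L^{\le D})^2]\to1$.*

*Proof.* For fixed $(u,v)$, write the covariance of $(d,y,x)$ as $I+\Delta$. The matrix $\Delta$ is supported on the span of three orthonormal vectors: the $d$-coordinate, $u$ and $v$. In that basis it equals
$$K=\begin{pmatrix}0&0&\lambda\\0&\varrho&(1+\varrho)\mu\\ \lambda&(1+\varrho)\mu&\lambda^2+(1+\varrho)\mu^2\end{pmatrix}.$$

Let $\mathcal L_\Delta$ be the likelihood ratio of $n$ such observations, and let $\Delta'$ come from an independent copy $(u',v')$. A Gaussian integral gives
$$\mathbb E_0[\mathcal L_\Delta\mathcal L_{\Delta'}]=\det(I-\Delta\Delta')^{-n/2}.$$
The Ornstein–Uhlenbeck operator with correlation $\sqrt\tau$ sends $\mathcal L_\Delta$ to $\mathcal L_{\tau\Delta}$. It multiplies the Hermite component of degree $2i$ by $\tau^i$, and the odd components vanish. Consequently
$$\mathbb E_0[(\mathcal L^{\le D})^2]=\mathbb E\sum_{i\le D/2}G_i,\qquad\text{where}\quad G(\tau)=\det(I-\tau\Delta\Delta')^{-n/2}=\sum_iG_i\tau^i .$$

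Put $\omega=u^\top u'$, $\Lambda=\operatorname{diag}(1,\omega,h/s')$ and $\tilde K=\Lambda^{1/2}K\Lambda^{1/2}$, using a complex square root if $\omega<0$. Since $\Lambda$ is the cross-Gram matrix of the two bases, $G(\tau)=\det(I_3-\tau\tilde K^2)^{-n/2}$. Moreover
$$\|\tilde K\|_F^2\le\varrho^2\omega^2+C\Big(\frac{\lambda^2h}{s'}+\frac{\mu^2h|\omega|}{s'}+\frac{\mu^4h^2}{s'^2}\Big)=o(1).$$
The squared moduli of the eigenvalues of $\tilde K$ sum to at most $\|\tilde K\|_F^2$. Hence $G$ is analytic on $|\tau|\le2$, and there
$$|G(\tau)|\le\exp\big(n|\tau|\,\|\tilde K\|_F^2\big).$$
The overlap $\omega$ is independent of $h$, and $\mathbb Ee^{xT\omega^2}\le(1-2x)^{-1/2}$ for $0\le x<1/2$.

*Disjoint supports.* If $h=0$, then $G(\tau)=(1-\tau\varrho^2\omega^2)^{-n/2}$ has nonnegative coefficients. This case contributes at most $\mathbb Ee^{n\varrho^2\omega^2}=1+o(1)$.

*Overlapping supports.* If $h\ge1$, put $H=4D/(g\ell)$ and $\tau_0=\min(1,H/h)$. Then $\tau_0^{-i}\le p^{gh/4}$ for all $i\le D$. Cauchy's estimate on the circle of radius $2\tau_0$ gives
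$$\sum_{i\le D/2}|G_i|\le2p^{gh/4}\exp\big(2n\tau_0\|\tilde K\|_F^2\big).$$
Apply the arithmetic–geometric mean inequality to the term in $|\omega|$, and use $T\le n$ and $n\varrho^2=o(T)$. For large $n$,
$$2n\tau_0\|\tilde K\|_F^2\le\frac{T\omega^2}4+\frac{Cn\lambda^2h}{s'}+\frac{Cn^2\mu^4\tau_0h^2}{s'^2T}.$$
Since $\tau_0h\le C\min(s',D/\ell)$, the last two terms sum to at most $Cc_0\ell h\le g\ell h/4$. By (E.1), this case contributes at most $2\sqrt2\sum_{i\ge1}p^{-gi/2}\to0$.

Finally, $\mathbb E_0[(\mathcal L^{\le D})^2]\ge1$ because $\mathbb E_0\mathcal L^{\le D}=1$. ∎

### E.4 Consequences

**Converse in Theorem 3.2.** Suppose that (3.3) fails, and apply Lemma E.1 with $u=-(1,\dots,1)/\sqrt T$. Along a subsequence, $\theta_t\ge\epsilon/\sqrt n$ for all $t$ under $\pi_1$, for some $\epsilon>0$. If (N) held, $T^{-1}\sum_t\mathbb P(\hat\theta_t\le0)$ would tend to $1/2$ under $\pi_0$. Under $\pi_1$ it would be at most $\Phi(-\epsilon/K)+o(1)$. This contradicts the lemma.

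**Lower bounds in Theorem 3.3.** Lemma E.1 with $u=e_1$ gives both bounds of order $s\ell/n$. For the term $\sqrt{T/n}$, take $\Sigma=I$, $\Gamma=I$ and only the first row of $B$ nonzero. Given $X$, this is the location model $\mathcal N(\theta,I_T/\|x_1\|^2)$. By Anderson's lemma and increasingly diffuse Gaussian priors, no estimator lies within $c\sqrt{T/n}$ of every $\theta$ with probability above $\mathbb P(\chi^2_T\le2c^2T)+o(1)$. For small $c$ this is below $1/2$.

**Converse in Theorem 4.1 and lower bound in Theorem 4.2.** Apply Lemma E.2 with
$$D=\infty,\qquad\mu^2=c_0\sqrt{Ts'\ell}/n,\qquad\varrho=\mu^2/(1-\mu^2).$$
Its conditions hold because $n\varrho^2\le CTs\ell/n=o(T)$. We obtain $\mathrm{TV}(\mathbb P_\pi,\mathbb P_0)\to0$, with $\Gamma=I$ and $\|\theta\|^2\ge cs\ell\sqrt{Ts\ell}/n^2$ under $\pi$.

Taking the better of this construction and Lemma E.1, the hypothesis $\theta=0$ cannot be distinguished from an alternative with
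$$\|\theta\|^2\ge c\,s\ell\,\nu_{\rm ex}/n^2.\tag{E.2}$$
If (4.1) fails, (D.3) shows that this alternative has $\|\theta\|\ge\epsilon T^{1/4}/\sqrt n$ along a subsequence. A region with asymptotic coverage $1-\alpha$ then contains $0$ with probability tending to $1-\alpha$ under the alternative, contradicting (C).

The bound (E.2) also gives the last two terms of $\rho_*$. The first term is the classical separation rate $T^{1/4}/\|x_1\|$ in the location submodel above [2].

**Proof of Theorem 5.1.** Apply Lemma E.2 with $D=\ell/\epsilon_n^2$ and
$$\mu^2=c_0\epsilon_n\min\{s'\sqrt{T\ell},\ \nu_0\}/n .$$
For $\Theta$, take $\varrho=0$. For $\Theta_0$, take $\varrho=\mu^2/(1-\mu^2)$, so that $n\varrho^2\le C\epsilon_n^2T$. In both cases $\theta$ is a deterministic multiple of $u$, with $\|\theta\|\ge\lambda\mu/2$. By the Cauchy–Schwarz inequality,
$$|\mathbb E_\pi f-\mathbb E_0f|^2\le\big(\mathbb E_0[(\mathcal L^{\le D})^2]-1\big)\operatorname{Var}_0f .\qquad∎$$

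## F. Proof of Theorem 4.3

The priors of Appendix E, built with $k$ in place of $s$, satisfy both sparsity constraints. This proves necessity.

For sufficiency, we first note that the conditions of part 2, including $k\ell=o(\sqrt n\,T^{1/4})$, imply
$$k\ell=o(n^{2/3}),\qquad k\ell\sqrt T=o(n).\tag{F.1}$$
This is immediate when $T\le n^{2/3}$. When $T>n^{2/3}$, it follows from $k=o(n/T)$ and $\ell=o(n^{1/8})$. So if $k=s$, Theorems 3.2 and 4.1 apply. Assume from now on that $k=s_\Omega<s$.

Write $W$ for $X$ without its $j$-th column. Then $x_j=W\gamma+\zeta$, where $\gamma$ is $k$-sparse and $\|\gamma\|\le M$. The vector $\zeta$ is independent of $W$, with i.i.d. Gaussian entries of variance in $[1/M,M]$. Split the sample into three parts of size $n'=\lfloor n/3\rfloor$.

*First part.* Let $\hat B^0$ be the least-squares fit on $S_0\cup S_1$, where $S_1$ comes from the exhaustive rule, and put $\tilde B=B-\hat B^0$. We have $X\tilde B=P^\perp_{S_0\cup S_1}XB-P_{S_0\cup S_1}E$. So Appendix B gives, with high probability,
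$$\|\tilde B\|_{op}\le C,\qquad\|\tilde B\|_F^2\le Cs(T+\ell)/n .$$
Let $\hat\gamma$ be the best $k$-sparse least-squares fit of $x_j$ on $W$, and put $\tilde\gamma=\gamma-\hat\gamma$. Optimality gives $\|W\tilde\gamma\|\le2\max\|P_J\zeta\|$, where the maximum is over $J\not\ni j$ with $|J|\le2k$. By (B.4) and (B.1), $\|\tilde\gamma\|^2\le Ck\ell/n$ with high probability.

Condition on a first part satisfying these bounds. On the other two parts,
$$\tilde Y:=Y-X\hat B^0=W\Pi+\zeta\tilde\theta^\top+E,\qquad\tilde\theta=\tilde B^\top e_j,\quad\Pi=\tilde B_{\{j\}^c}+\gamma\tilde\theta^\top .$$
Here $\|\tilde\theta\|+\|\Pi\|_{op}\le C$ and $\|\Pi\|_F^2\le Cs(T+\ell)/n$.

*Second part.* Compute $\hat R=W^\top\tilde Y/n'$.

*Third part.* From now on all data refer to this part. For a $(p-1)\times T$ matrix $R$, put $\|R\|_{(k)}=\max_{|J|\le2k}\|R_J\|_{op}$.

The matrices $\hat R$ and $W^\top W\Pi/n'$ have the same mean. Their bilinear forms at fixed unit vectors are averages of products of Gaussian variables with bounded variances. Bernstein's inequality over nets of total size $e^{O(T+k\ell)}$ shows that, with high probability, $\Pi'=\Pi$ satisfies
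$$\|W^\top W\Pi'/n'-\hat R\|_{(k)}\le C\sqrt{(T+k\ell)/n}.\tag{F.2}$$
Let $\hat\Pi$ minimize $\|W\Pi'\|_F$ subject to (F.2). It is independent of the third part's $(\zeta,E)$. Define
$$z=x_j-W\hat\gamma=\zeta+W\tilde\gamma,\qquad w=z/\|z\|^2,\qquad\hat\theta=\hat B^{0\top}e_j+(\tilde Y-W\hat\Pi)^\top w .$$
Then $\|z\|^2\asymp n$ with high probability. The decomposition (3.2) holds with $\xi=E^\top z/\|z\|$ and
$$\|z\|\,b=-(z^\top W\tilde\gamma)\,\tilde\theta+(\Pi-\hat\Pi)^\top W^\top\zeta+(\Pi-\hat\Pi)^\top W^\top W\tilde\gamma .$$
We bound the norms of the three terms.

- The first is $O_{\mathbb P}(k\ell)$, because $z^\top W\tilde\gamma=\zeta^\top W\tilde\gamma+\|W\tilde\gamma\|^2$.
- The second is $O_{\mathbb P}(\sqrt{s(T+\ell)})$, by the independence of $\zeta$ and the bound $\|W(\Pi-\hat\Pi)\|_F\le2\|W\Pi\|_F$.
- The third is at most $C\sqrt{k\ell(T+k\ell)}$ with high probability, because $\tilde\gamma$ is $2k$-sparse and both $\Pi$ and $\hat\Pi$ satisfy (F.2).

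Therefore
$$\|b\|^2=O_{\mathbb P}\Big(\frac{k\ell(T+k\ell)+s(T+\ell)}n\Big).$$
This is $o_{\mathbb P}(T)$ in part 1. By (F.1) and $sT=o(n)$, it is $o_{\mathbb P}(\sqrt T)$ in part 2. Lemma D.1, with the noise levels estimated on the third part, completes the proof. ∎
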